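\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\left\langle #1\right\rangle_N}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\title{A Short Proof of the Quasi-Contractivity Estimate\\
for Coupled Maxwell Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns Rousset's coupling / coupling creation inequality for the
conservative $N$-particle system with Maxwell collisions. That inequality is
uniform in $N$, and rests on a comparison between the $L^2$ distance of two
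random vectors $U,V$ and the mean square area spanned by $U-U_\ast$ and
$V-V_\ast$. We prove the comparison in a few lines: subtracting from $V$ its
projection on $U$ leaves the area unchanged, and makes every cross term in its
expansion non-negative. No trace inequality, diagonalization or approximation is
needed. One application of H\"older's inequality then gives the full estimate,
with a smaller constant.
\end{abstract}

\tableofcontents

\section{Summary and contents}
\subsection{Summary}
Consider two configurations $u,v\in(\R^d)^N$ of $N$ velocities, $d\geq2$, subject
to the conservation laws
\begin{equation}\label{eq:cons}
\av{u}=\av{v}=0,\qquad \av{\abs{u}^2}=\av{\abs{v}^2}=1 .
\end{equation}
The bracket is the average over a uniform particle index. Starred velocities
carry a second uniform index, independent of the first.

In \cite{Rou13}, Rousset lets $u$ and $v$ undergo simultaneous Maxwell
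collisions, coupled by parallel transport on the sphere. He shows that
$\av{\abs{u-v}^2}$ decreases at a mean rate proportional to
\[
\av{\al(u-u_\ast,v-v_\ast)},\qquad\text{where}\quad
\al(x,y)=\abs{x}\abs{y}-x\cdot y\geq0 .
\]
This rate is called the \emph{coupling creation}. The main result of that paper
\cite[Proposition~2.7]{Rou13} bounds the coupling distance by any power
$\alpha/(1+\alpha)<1$ of the creation. The prefactor involves only moments and
covariances, and does not depend on $N$.

We give a shorter proof. Rousset's plan is kept: first compare the distance with
a mean square area, then compare the area with the creation. The difficulty is in
the first step, and we remove it by a change of unknown. For centered and
normalized random vectors $U,V$, put
\[
W=V-\E(U\cdot V)\,U .
\]
Replacing $V$ by $W$ does not change the area, and $\E\abs{W}^2$ is exactly the
quantity to be bounded. The only cross term that could be negative is
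$-(\E\,U\cdot W)^2$, which is zero. The two arguments compare as follows.
\begin{description}
\item[Expansion] In \cite[Lemma~5.2]{Rou13}, two quartic expressions are expanded
and regrouped into traces of products of covariance matrices. Here we use one
orthogonality relation and compute one scalar product.
\item[Trace inequality] These traces are then estimated in
\cite[Lemma~5.1]{Rou13} by diagonalization, a weighted Cauchy--Schwarz inequality
and a density argument. This step disappears.
\item[Interpolation] The optimization over the angle between $u-u_\ast$ and
$v-v_\ast$ is replaced by the geometric mean of two obvious bounds.
\end{description}

\subsection{Contents}
Section~\ref{sec:context} discusses earlier work, Section~\ref{sec:results}
states the results, and Section~\ref{sec:examples} gives two examples.
Section~\ref{sec:notation} recalls the exterior product and, as background, the
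origin of $\al$. The whole proof is in Section~\ref{sec:proofs}. It uses only
identity~\eqref{eq:lagrange} from the preceding material.

\section{Context and results}
\subsection{Context}\label{sec:context}
\begin{description}
\item[Coupling] Tanaka \cite{Tan78} proved that the quadratic Wasserstein
distance does not increase along the Boltzmann flow for Maxwell molecules. The
quantitative, $N$-uniform estimate is due to Rousset \cite{Rou13}. The rewritten
version \cite{Rou14} has the same area inequality with the same constant, again
by direct calculation. We know of no other proof of it.
\item[Propagation of chaos] Rousset's approach gives uniformity in time in the
work of Fournier and Guillin \cite{FouGui17} on the Landau equation, and in that
of Cortez and Fontbona \cite{CorFon18} on the Boltzmann equation.
\item[Entropy dissipation] The same mean square area, with $\nabla\log f$ as
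second vector, is the entropy dissipation of the Landau equation for Maxwell
molecules. Desvillettes and Villani \cite{DesVil00} bound it below by the relative
Fisher information. Passing from $\nabla\log f$ to $\nabla\log f+v$ there is
analogous to our passing from $V$ to $W$. A related coercivity estimate for
particle systems, involving a projected Fisher information, appears in
\cite{FenWan26}.
\item[Tools] The definition of $W$ is one Gram--Schmidt step. The orthogonality
used in Section~\ref{sec:special} is the simplest case of Hoeffding's
decomposition \cite{Hoe48}. Our contribution is to notice that these two devices
suffice to prove Rousset's inequality.
\end{description}

\subsection{Results}\label{sec:results}
Let $(U,V)$ be a random pair in $\R^d\times\R^d$, with arbitrary joint law, such
that
\begin{equation}\label{eq:norm}
\E U=\E V=0,\qquad \E\abs{U}^2=\E\abs{V}^2=1 ,
\end{equation}
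and let $(U_\ast,V_\ast)$ be an independent copy of the pair. Write
$C_U=\E(U\otimes U)$ and let $\norm{C_U}\leq1$ be its largest eigenvalue. Set
\[
\kappa_U=\frac1{1-\norm{C_U}},\qquad
m_{U,p}=\big(\E\abs{U-U_\ast}^p\big)^{1/p},\qquad f(x)=x-\frac{x^2}4 ,
\]
and similarly for $V$. We first state the area inequality.

\begin{Pro}\label{pro:area}
Under \eqref{eq:norm},
\begin{equation}\label{eq:area}
2\,(1-\norm{C_U})\,f\big(\E\abs{U-V}^2\big)\leq
\E\Big(\abs{U-U_\ast}^2\abs{V-V_\ast}^2-\big((U-U_\ast)\cdot(V-V_\ast)\big)^2\Big).
\end{equation}
By symmetry, the same holds with $C_V$ in place of $C_U$.
\end{Pro}

This is \cite[Proposition~2.6]{Rou13} with an extra factor $2$. The factor is
latent in Rousset's computation, and is lost in \cite[Remark~5.3]{Rou13}.

In the next two statements the condition number and the moments are assumed
finite, since otherwise there is nothing to prove.

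\begin{The}\label{the:main}
Assume \eqref{eq:norm}. Let $\alpha>0$, and let $p_1,p_2>1$ satisfy
$1/p_1+1/p_2=1$. Then
\begin{multline}\label{eq:main}
f\big(\E\abs{U-V}^2\big)\leq 2^{-\frac1{1+\alpha}}\min(\kappa_U,\kappa_V)\,
\big(m_{U,p_1(2+\alpha)}\,m_{V,p_2(2+\alpha)}\big)^{\frac{2+\alpha}{1+\alpha}}\\
\times\big(\E\,\al(U-U_\ast,V-V_\ast)\big)^{\frac{\alpha}{1+\alpha}} .
\end{multline}
\end{The}

For a configuration $u$, put $\kappa_u=(1-\norm{\av{u\otimes u}})^{-1}$ and
$m_{u,p}=\av{\abs{u-u_\ast}^p}^{1/p}$. Rousset's estimates are special cases of
the theorem.

\begin{Cor}[{\cite[Propositions~2.7 and~2.8]{Rou13}}]\label{cor:rousset}
Let $\alpha,p_1,p_2$ be as above, and
$k_\alpha=(1+\alpha)\big(\frac2{2+\alpha}\big)^{\frac{2+\alpha}{1+\alpha}}$.
\begin{enumerate}
\item[(i)] For every $N$ and all $u,v\in(\R^d)^N$ satisfying \eqref{eq:cons},
\[
f\big(\av{\abs{u-v}^2}\big)\leq k_\alpha\min(\kappa_u,\kappa_v)\,
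\big(m_{u,p_1(2+\alpha)}\,m_{v,p_2(2+\alpha)}\big)^{\frac{2+\alpha}{1+\alpha}}
\av{\al(u-u_\ast,v-v_\ast)}^{\frac{\alpha}{1+\alpha}} .
\]
\item[(ii)] If \eqref{eq:norm} holds and $C_U=\frac1d\Id$, then \eqref{eq:main}
holds with $k_\alpha\frac d{d-1}$ in place of
$2^{-\frac1{1+\alpha}}\min(\kappa_U,\kappa_V)$.
\end{enumerate}
In both cases $k_\alpha$ can be lowered to $2^{-\frac1{1+\alpha}}$.
\end{Cor}

The consequences for Wasserstein distances in \cite{Rou13} are deduced from these
two statements. That deduction does not depend on how they are proved, and is not
revisited here.

\subsection{Two examples}\label{sec:examples}
\paragraph{The factor $2$ in \eqref{eq:area} is optimal.}
Let $\Theta$ be uniform on $\{\pm e_1,\dots,\pm e_d\}$. According to an
independent fair coin, let $(U,V)$ be $(\sqrt2\,\Theta,0)$ or
$(0,\sqrt2\,\Theta)$. This is a configuration of $4d$ particles, with
$C_U=C_V=\frac1d\Id$ and $f(\E\abs{U-V}^2)=1$. The squared area in
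\eqref{eq:area} vanishes when the two coins agree, and has conditional mean
$4(1-1/d)$ otherwise. So both sides equal $2(1-1/d)$.

\paragraph{A misprint.}
The display in \cite[Proposition~2.7]{Rou13} has $\al(u-v,u_\ast-v_\ast)$ where
we have $\al(u-u_\ast,v-v_\ast)$. The latter is the expression in the definition
of the creation there, in the proof of that proposition, and in its
Proposition~2.8. The printed expression cannot be intended. Indeed, spread the
velocities of $u$ equally over $\pm e_1,\dots,\pm e_d$, and obtain $v$ by
exchanging one $e_1$ with one $-e_1$. Then
\[
\av{\abs{u-v}^2}=8/N,\qquad \av{\al(u-v,u_\ast-v_\ast)}=16/N^2,
\]
while the moments and condition numbers do not depend on $N$. The printed
inequality would thus fail for $\alpha>1$ and $N$ large.

\section{Standard notation and facts}\label{sec:notation}
\subsection{Exterior product}
For $x,y\in\R^d$, let $x\wedge y=(x_iy_j-x_jy_i)_{i<j}$. This product is
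bilinear, satisfies $x\wedge x=0$, and obeys the Binet--Cauchy identity
\begin{equation}\label{eq:lagrange}
(x\wedge y)\cdot(z\wedge w)=(x\cdot z)(y\cdot w)-(x\cdot w)(y\cdot z).
\end{equation}
In particular $\abs{x\wedge y}^2=\abs{x}^2\abs{y}^2-(x\cdot y)^2$ is the squared
area in \eqref{eq:area}.

\subsection{Coupled collisions}
This subsection recalls from \cite{Rou13} why $\al$ measures the creation. It is
not used in the proofs.

Take two colliding particles. Let $x=u-u_\ast$ and $y=v-v_\ast$ have unit
directions $n_u$ and $n_v$, chosen arbitrarily for a zero vector. Then
$\al(x,y)=\frac12\abs{x}\abs{y}\abs{n_u-n_v}^2$, and
\[
\abs{u-v}^2+\abs{u_\ast-v_\ast}^2
=\tfrac12\abs{u+u_\ast-v-v_\ast}^2+\tfrac12(\abs{x}-\abs{y})^2+\al(x,y).
\]
By conservation of momentum and energy, a collision changes only the last term.

A collision with scattering angle $\theta$ sends $n_u$ to
$n_u'=\cos\theta\,n_u+\sin\theta\,\xi$, with $\xi$ a uniform unit vector
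orthogonal to $n_u$. The coupling obtains $n_v'$ from $n_u'$ by the rotation
taking $n_u$ to $n_v$ in a plane containing both. If $\Pi$ is the orthogonal
projection on that plane, then
\[
\abs{n_u'-n_v'}^2=\abs{\Pi n_u'}^2\abs{n_u-n_v}^2,\qquad
\E\abs{\Pi n_u'}^2=\cos^2\theta+\frac{\sin^2\theta}{d-1}.
\]
So $\abs{u-v}^2+\abs{u_\ast-v_\ast}^2$ never increases, and its mean decrease is
$\frac{d-2}{d-1}\sin^2\theta\;\al(x,y)$.

\section{Coupling / coupling creation inequalities}\label{sec:proofs}
\subsection{The area inequality}\label{sec:special}
\begin{proof}[Proof of Proposition~\ref{pro:area}]
Put $\rho=\E(U\cdot V)$, $W=V-\rho U$ and $W_\ast=V_\ast-\rho U_\ast$. Since
$\E\abs{U-V}^2=2-2\rho$,
\[
\E W=0,\qquad \E(U\cdot W)=0,\qquad
\E\abs{W}^2=1-\rho^2=f\big(\E\abs{U-V}^2\big).
\]
Because $x\wedge x=0$,
\[
(U-U_\ast)\wedge(V-V_\ast)=(U-U_\ast)\wedge(W-W_\ast)
=\underbrace{(U\wedge W+U_\ast\wedge W_\ast)}_{S}
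-\underbrace{(U\wedge W_\ast+U_\ast\wedge W)}_{T}.
\]
The vector $T$ has conditional mean zero given $(U,V)$, and also given
$(U_\ast,V_\ast)$. Hence it is orthogonal in $L^2$ to both terms of
$S$.\footnote{By independence, $T\in L^2$. We may assume $S-T\in L^2$, since
otherwise \eqref{eq:area} is trivial. Then $S\in L^2$, and Fubini's theorem puts
each of its two independent terms in $L^2$.} Therefore
\[
\E\abs{S-T}^2\geq\E\abs{T}^2
=2\,\E\abs{U\wedge W_\ast}^2+2\,\E\big[(U\wedge W_\ast)\cdot(U_\ast\wedge W)\big].
\]
By \eqref{eq:lagrange} and independence,
\begin{align*}
\E\abs{U\wedge W_\ast}^2&=\E\abs{W}^2-\E(W\cdot C_UW)
\geq(1-\norm{C_U})\,\E\abs{W}^2,\\
\E\big[(U\wedge W_\ast)\cdot(U_\ast\wedge W)\big]
&=\E\big[(U\cdot U_\ast)(W\cdot W_\ast)\big]-(\E\,U\cdot W)^2
=\sum_{i,j}(\E\,U_iW_j)^2\geq0 .
\end{align*}
This proves \eqref{eq:area}.
\end{proof}

\begin{Rem}
The proof discards three non-negative terms, so it also identifies the equality
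cases. Equality holds in \eqref{eq:area} if and only if $U\wedge V=0$ a.s.,
$\E(U\otimes W)=0$, and $C_UW=\norm{C_U}W$ a.s.
\end{Rem}

\subsection{Proof of the creation estimates}
\begin{proof}[Proof of Theorem~\ref{the:main}]
Put $X=U-U_\ast$, $Y=V-V_\ast$, $\al=\al(X,Y)$ and $s=\alpha/(1+\alpha)$. The
squared area
\[
\abs{X\wedge Y}^2=\al\,\big(\abs{X}\abs{Y}+X\cdot Y\big)
\]
is at most $2\al\abs{X}\abs{Y}$, and also at most $\abs{X}^2\abs{Y}^2$. The
geometric mean of these bounds, with weights $s$ and $1-s$, gives
\[
\abs{X\wedge Y}^2\leq2^s\al^s\abs{X}^{2-s}\abs{Y}^{2-s}.
\]
Apply H\"older's inequality with exponents $\frac1s$, $\frac{p_1}{1-s}$ and
$\frac{p_2}{1-s}$. Since $\frac{2-s}{1-s}=2+\alpha$,
\[
\E\abs{X\wedge Y}^2\leq
2^s(\E\al)^s\big(m_{U,p_1(2+\alpha)}\,m_{V,p_2(2+\alpha)}\big)^{2-s}.
\]
By Proposition~\ref{pro:area}, the left side is at least
$2f(\E\abs{U-V}^2)/\min(\kappa_U,\kappa_V)$. This is \eqref{eq:main}.
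\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rousset}]
For (i), apply the theorem to $(U,V)=(u_n,v_n)$ with $n$ uniform in
$\{1,\dots,N\}$. For (ii), note that $\kappa_U=d/(d-1)$. Finally
$2^{-1/(1+\alpha)}<1\leq k_\alpha$, because Bernoulli's inequality gives
\[
k_\alpha^{1+\alpha}=\frac2{2+\alpha}\Big(1+\frac\alpha{2+\alpha}\Big)^{1+\alpha}
\geq\frac2{2+\alpha}\Big(1+\frac\alpha2\Big)=1 .\qedhere
\]
\end{proof}

\end{document}
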